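\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A quadratic exponent for absolute root separation]{A quadratic exponent for absolute root separation and for products of conjugates}
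\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an integer polynomial of degree $d$ and height $H$. The known lower bounds for a non-zero difference between the moduli of two roots of $f$ have the form $C(d)H^{-\kappa}$ with $\kappa$ cubic in $d$. From Vojta's inequality, a proof of which was recently announced, we deduce that $\kappa=2d^2$ is admissible for all $f$, with no exceptional set. The same exponent works for any fixed monomial or linear form in the roots, where the product formula gives an exponent of factorial size. We also obtain the exponent $k^2+\epsilon$ for non-zero signed sums of $k$ square roots of integers.
\end{abstract}

\maketitle

\section{Introduction}
The following estimates are due to Bugeaud, Dujella, Fang, Pejkovi\'c, and Salvy \cite[Theorem~1]{BDFPS}.

\begin{theorem}\label{thm:BDFPS}
Two roots $\alpha,\beta$ of different moduli of an integer polynomial of degree $d$ and height $H$ satisfy $\bigl||\alpha|-|\beta|\bigr|\geq C(d)H^{-\kappa}$ with $C(d)>0$. Here $\kappa$ is
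\[d-1,\qquad 2(d-1)(d-2),\qquad\text{or}\qquad (d-1)(d-2)(d-3)/2,\]
according as two, one, or none of $\alpha,\beta$ are real.
\end{theorem}

Finding the best $\kappa$ is the absolute root separation problem. The first bound, with $\kappa\sim d^3/2$, was obtained by Gourdon and Salvy \cite{GS} in 1996. The later improvements \cite{DS,Sha,Dubickas,BDFPS} affect only the lower order terms. The authors of \cite{BDFPS} suspect that cubic growth is not the truth, and they observe in their Section~4 that a purely algebraic argument is unlikely to avoid it.

A more general question is studied by Albayrak, Ghosh, Knapp, and Nguyen \cite{AGKN}. For an algebraic integer of degree $d>k$ with conjugates $|\alpha_0|\geq\cdots\geq|\alpha_{d-1}|$, they consider the product
\begin{equation}\label{eq:product}
\Pi=|\alpha_0||\alpha_1|^{c_1}\cdots|\alpha_k|^{c_k}.
\end{equation}
They show that the non-negative $(c_1,\ldots,c_k)$ for which $\Pi\geq1$ always holds form a rational polytope $E_{k,d}$. When $d>3k$ and roots of unity are excluded, they bound $\Pi-1$ from below, with an exponent that ranges from about $3d^2$ to about $d^3/2$. In this paper, we obtain one quadratic exponent for all of these problems.

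\begin{notation}
The height $H$ of an integer polynomial is the largest modulus of a coefficient. The positive constants implied by $\gg$ may depend on the degree, on $\epsilon$, and on the numbers that are fixed in the statement. They never depend on the polynomial. Algebraic numbers are regarded as elements of $\C$.
\end{notation}

Our results rest on Vojta's inequality with truncated counting function, stated below as Theorem~\ref{thm:Vojta}. It was conjectured in \cite{Vojta98}. A proof, formalized in Lean, was announced by OpenAI in 2026 \cite{OpenAI}; see \cite[Appendix~A]{Manin} for an account of the formal statement and its verification. We have not examined that proof. A reader who prefers not to rely on it should regard Theorems~\ref{thm:abs}, \ref{thm:general}, and~\ref{thm:radicals} and Corollary~\ref{cor:polytope} as conditional on Theorem~\ref{thm:Vojta}.

Our first main result replaces the cubic exponent by a quadratic one.

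\begin{theorem}\label{thm:abs}
Let $d\geq2$ and $\epsilon>0$. If $\alpha$ and $\beta$ are roots of an integer polynomial of degree $d$ and height $H$, and $|\alpha|>|\beta|$, then
\[|\alpha|-|\beta|\gg|\alpha|\,H^{-(d-1)(2d-1)-\epsilon}.\]
In particular, $|\alpha|-|\beta|\gg H^{-2d^2}$.
\end{theorem}

Since $|\alpha|\geq1/(H+1)$, this improves the last case of Theorem~\ref{thm:BDFPS} for every $d\geq9$. It is a consequence of our second main result, in which the expression may involve all the roots.

\begin{theorem}\label{thm:general}
Let $d\geq1$ and $\epsilon>0$. Fix integers $c_0,\ldots,c_{d-1}$ and algebraic numbers $b_0,\ldots,b_{d-1},\xi$. Let $f\in\Z[x]$ have degree $d$, height $H$, and roots $\alpha_0,\ldots,\alpha_{d-1}$, listed in any order. Let $\Lambda$ be one of the numbers
\begin{itemize}
\item[(a)] $\alpha_0^{c_0}\cdots\alpha_{d-1}^{c_{d-1}}-\xi$, where we assume $\xi f(0)\neq0$;
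\item[(b)] $b_0\alpha_0+\cdots+b_{d-1}\alpha_{d-1}-\xi$.
\end{itemize}
Then either $\Lambda=0$ or
\[|\Lambda|\gg H^{-(2d^2-d+1)-\epsilon}.\]
In case \textup{(a)} with $c_0+\cdots+c_{d-1}=0$, one may replace $2d^2-d+1$ by $(d-1)(2d-1)$.
\end{theorem}

For $d=1$, this is Roth's theorem. In general, $\Lambda$ can have $d!$ or more conjugates, and the product formula then gives an exponent of factorial size. Part (b) applies to the gaps between the real parts and between the imaginary parts of the roots, for which the exponents in \cite{BDFPS} are again cubic. Part (a) gives the following, with no need for the condition $d>3k$.

\begin{corollary}\label{cor:polytope}
Let $d>k\geq1$, and fix $(c_1,\ldots,c_k)$ in $\Q^k$ or in $E_{k,d}$. For every algebraic integer of degree $d$ whose minimal polynomial has height $H$, the product \eqref{eq:product} satisfies $\Pi=1$ or $|\Pi-1|\gg H^{-2d^2}$.
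\end{corollary}

The method also applies to sums of radicals.

\begin{theorem}\label{thm:radicals}
Fix integers $k\geq1$ and $q\geq2$, algebraic numbers $b_0,\ldots,b_k$, and $\epsilon>0$. There is $C>0$ such that, for all positive integers $a_1,\ldots,a_k$, the number $\Lambda=b_0+b_1a_1^{1/q}+\cdots+b_ka_k^{1/q}$ is zero or satisfies
\[|\Lambda|\geq C(a_1\cdots a_k)^{-k-\epsilon}.\]
\end{theorem}

Thus a non-zero sum $\pm\sqrt{a_1}\pm\cdots\pm\sqrt{a_k}$ with $a_i\leq H$ has modulus at least $C(k,\epsilon)H^{-k^2-\epsilon}$. The classical exponent is exponential in $k$ \cite{BFMS}, and the optimal one is at least linear \cite{QW}. When the square-free parts of the $a_i$ are fixed, the Subspace Theorem gives a linear exponent \cite{EHS}.

\begin{remark}
We do not determine the optimal exponents. For absolute root separation, the exponent cannot be less than $d-1$ \cite{BDPS}, and the experiments in \cite{BDFPS} point to linear growth. Our proofs are by contradiction and give no value for the constants. In particular, Theorem~\ref{thm:radicals} says nothing about the complexity of comparing sums of square roots as $k$ grows.
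\end{remark}

\begin{remark}
In characteristic $p$, a cubic exponent cannot be avoided. Give $\mathbb{F}_p[t]$ the absolute value $e^{\deg}$. For large $B$, take distinct primes $\ell_1,\ldots,\ell_4\in(B,2B)$ with product $\ell$, and a power $q$ of $p$ with $\ell/p<q\leq\ell$. Write
\[\frac q\ell=\frac{n_1}{\ell_1}+\frac{n_2}{\ell_2}-\frac{n_3}{\ell_3}-\frac{n_4}{\ell_4},\qquad n_i\in\Z,\quad |n_i|<2\ell_i.\]
The four series $\alpha_i=(1+1/t)^{n_i/\ell_i}$ are roots of a polynomial over $\mathbb{F}_p[t]$ with $d\leq8B$ and $\log H\leq16B$. We have $\alpha_1\alpha_2/(\alpha_3\alpha_4)=(1+t^{-q})^{1/\ell}$, and hence $0<|\alpha_1\alpha_2-\alpha_3\alpha_4|\leq H^{-B^3/(16p)}$. Replacing $t$ by its powers makes $H$ arbitrarily large. So an argument that works in every characteristic cannot prove Theorem~\ref{thm:general}(a).
\end{remark}

Vojta's inequality holds only outside an unspecified subvariety. The difficulty is therefore to find an exponent that is valid on \emph{every} subvariety of the space of polynomials. On such a subvariety, the $d\log\alpha_i$ span a vector space of dimension at most $d$, however many conjugates $\Lambda$ has. The Wronskian of this space has few poles, and it vanishes wherever a conjugate of $\Lambda$ vanishes to high order. Over function fields of curves, this use of Wronskians is classical; see Brownawell--Masser \cite{BM}, Voloch \cite{Voloch}, and Bertrand--Beukers \cite{BB}. Closest to our setting, Kayal and Saha \cite{KS} use it to prove an analogue of Theorem~\ref{thm:radicals} for square roots of polynomials.

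To pass to integers, we prove a height inequality for arbitrary covariant tensors (Proposition~\ref{prop:tensor}). It is in the spirit of McQuillan's tautological inequality \cite{McQuillan} and of the arithmetic analogue conjectured by Vojta \cite{Vojta11}. As in the theory of globally valued fields of Ben Yaacov and Hrushovski, we view limits of heights as a class of curves. We then apply the theory of foliations of positive slope of Campana and P\u{a}un \cite{CP}.

Section~\ref{sec:aux} states the results that we quote, and proves the tensor inequality and the Wronskian estimates. Section~\ref{sec:general} contains the proofs of Theorems~\ref{thm:abs} and~\ref{thm:general} and of Corollary~\ref{cor:polytope}. Theorem~\ref{thm:radicals} is proved in Section~\ref{sec:radicals}.

\section{Auxiliary Results}\label{sec:aux}
\subsection{Heights Along a Generic Sequence}
We use absolute logarithmic heights, as in \cite{BG}. Let $G$ be a divisor on a smooth projective variety over a number field $K$. Away from $G$, we write $h_G=m_G+N_G$, where $m_G$ is the contribution of the archimedean places and $N_G$ is that of the finite places. Up to bounded functions, these are additive, compatible with pull-back, and independent of $K$. They are bounded below when $G$ is effective. In that case, we let $N^{(1)}_G(z)$ be the sum of $[K:\Q]^{-1}\log\mathrm{N}\mathfrak p$ over the primes $\mathfrak p$ at which the $K$-point $z$ meets $G$ in a fixed model. We abbreviate ``simple normal crossings'' to snc.

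\begin{theorem}[{Vojta's inequality; \cite[Conjecture~2.3]{Vojta98}, \cite{OpenAI}}]\label{thm:Vojta}
Let $Z$ be a smooth projective variety over a number field $K$, with canonical divisor $K_Z$. Let $B$ be an snc divisor, $A$ an ample divisor, and $\epsilon>0$. For all $z\in Z(K)$ outside a proper Zariski closed subset,
\[h_{K_Z+B}(z)\leq N^{(1)}_B(z)+\epsilon h_A(z)+O(1).\]
\end{theorem}

For the rest of this section, $X$ is a smooth projective geometrically irreducible variety over $\Q$ of dimension $n\geq1$, and $A$ is an ample divisor on $X$.

\begin{definition}
A \emph{generic sequence} on $X$ consists of points $x_s\in X(\Q)$ and real numbers $T_s\to\infty$ such that $h_A(x_s)=O(T_s)$ and each proper Zariski closed subset contains $x_s$ for only finitely many $s$.
\end{definition}

We fix a generic sequence and a non-principal ultrafilter on the indices $s$. Limits in $s$ are taken along this ultrafilter. For a $\Q$-divisor $G$ on $X_{\Qbar}$, put
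\[m(G)=\lim_s\frac{m_G(x_s)}{T_s},\qquad N(G)=\lim_s\frac{N_G(x_s)}{T_s},\qquad h(G)=m(G)+N(G).\]
These numbers are finite, linear in $G$, and non-negative for effective $G$. Moreover, $h$ vanishes on principal divisors. If $G$ is numerically trivial, then $A+jG$ is ample for all $j\in\Z$, and so $h(G)=0$. Every effective divisor on $X_\C$ specializes to one on $X_{\Qbar}$ in the same numerical class. Hence $h$ is a \emph{movable class} on $X_\C$, that is, a linear form on $N^1(X_\C)_\R$ which is non-negative on effective divisors.

Let $\sigma\colon X'\to X_{\Qbar}$ be a birational morphism with $X'$ smooth and projective. For large $s$, the $x_s$ lift to points of $X'$ over a fixed number field. Their heights are $O(T_s)$ because $\sigma^*A$ is big. So $h,m,N$ are also defined on $X'$, and they are compatible with $\sigma^*$.

\begin{lemma}\label{lem:Vojta}
Let $\varphi\colon X'\to Z$ be a surjective morphism to a smooth projective variety and let $B$ be an snc divisor on $Z$, all over $\Qbar$. Then
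\[h\bigl(\varphi^*(K_Z+B)\bigr)\leq N\bigl((\varphi^*B)_{\red}\bigr).\]
\end{lemma}
\begin{proof}
Choose a number field over which everything is defined. Outside a fixed finite set of primes, if $\varphi(x_s)$ meets $B$ modulo $\mathfrak p$, then $x_s$ meets $(\varphi^*B)_{\red}$ modulo $\mathfrak p$. Hence $N^{(1)}_B(\varphi(x_s))\leq N_{(\varphi^*B)_{\red}}(x_s)+O(1)$. For large $s$, the point $\varphi(x_s)$ avoids the exceptional set of Theorem~\ref{thm:Vojta}, and its height is $O(T_s)$. We divide the inequality of that theorem by $T_s$, pass to the limit, and let $\epsilon\to0$.
\end{proof}

\subsection{Slopes, Foliations, and Toroidal Morphisms}
A movable class on a smooth complex projective variety assigns to each non-zero torsion-free coherent sheaf a degree, namely its value on the first Chern class. The slope is the degree divided by the rank. We write $\mu_{\max}$ for the largest slope of a non-zero subsheaf, and $\mu_{\min}$ for the smallest slope of a non-zero torsion-free quotient. Thus $\mu_{\min}(\cE)=-\mu_{\max}(\cE^\vee)$, and every map $\cE\to\cE'$ is zero if $\mu_{\min}(\cE)>\mu_{\max}(\cE')$.

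\begin{theorem}\label{thm:slopes}
Fix a movable class on a smooth complex projective variety.
\begin{itemize}
\item[(1)] \cite[Section~2 and Theorem~4.2]{GKP} Each torsion-free sheaf has a unique Harder--Narasimhan filtration. Both $\mu_{\max}$ and $\mu_{\min}$ are additive under reflexive tensor products.
\item[(2)] \cite[Theorem~1.1]{CP} Let $\cF$ be a non-zero saturated subsheaf of the tangent sheaf which is closed under the Lie bracket. If $\mu_{\min}(\cF)>0$, then $\cF$ is algebraic: it is generically the kernel of the differential of a dominant rational map.
\end{itemize}
\end{theorem}

We also need weak toroidalization \cite[Theorem~2.1]{AK}, \cite[Theorem~1.1]{ADK}. The last assertion below holds because a dominant toroidal morphism is locally given by monomials whose exponent matrix has full rank.

\begin{theorem}\label{thm:toroidal}
Let $D$ be a proper closed subset of $X_{\Qbar}$, and let $F_0$ be a subfield of $\Qbar(X)$ which is algebraically closed in it. There are smooth projective varieties $X',Z$ over $\Qbar$ with snc divisors $D',B$, a birational morphism $\sigma\colon X'\to X_{\Qbar}$, and a surjective toroidal morphism $\varphi\colon (X',D')\to(Z,B)$, such that $\Qbar(Z)=F_0$ and $D'\supseteq\sigma^{-1}(D)\cup\varphi^{-1}(B)$. In particular, $\varphi^*\Omega_Z(\log B)$ is a subbundle of $\Omega_{X'}(\log D')$.
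\end{theorem}

\subsection{An Inequality for Tensors}
Put $F=\C(X)$, and let $\Omega_F$ be the space of rational $1$-forms. Let $\Gamma$ be a prime divisor on $X_\C$. By \emph{coordinates at $\Gamma$} we mean functions $y_1=t,y_2,\ldots,y_n\in F$ which are local coordinates at a general point of $\Gamma$, with $t$ a local equation of $\Gamma$.

\begin{definition}\label{def:orders}
Write a non-zero tensor $W\in\Omega_F^{\otimes M}$ as $\sum_IW_I\,dy_{i_1}\otimes\cdots\otimes dy_{i_M}$, and let $a(I)$ be the number of factors $dt$ in the term indexed by $I$. For $0\leq\tau\leq1$, put
\[v_\Gamma^\tau(W)=\min_I\bigl(\ord_\Gamma W_I+\tau a(I)\bigr).\]
\end{definition}

This number does not depend on the coordinates. It is concave in $\tau$ and additive under tensor products. Note that $v^0_\Gamma$ is the usual order of $W$, while $v^1_\Gamma$ is its order as a section of $\Omega_X(\log\Gamma)^{\otimes M}$.

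\begin{proposition}\label{prop:tensor}
Let $D$ be an snc divisor on $X_{\Qbar}$ and let $M\geq1$. Every non-zero $W\in\Omega_F^{\otimes M}$ satisfies
\[\sum_{\Gamma\not\subseteq D}h(\Gamma)v^0_\Gamma(W)+\sum_{\Gamma\subseteq D}\bigl(N(\Gamma)v^0_\Gamma(W)+m(\Gamma)v^1_\Gamma(W)\bigr)\leq0.\]
\end{proposition}
\begin{proof}
For $\Gamma\subseteq D$, choose a rational $\tau_\Gamma\in[0,1)$ with $\tau_\Gamma h(\Gamma)\leq m(\Gamma)$. For the other $\Gamma$, put $\tau_\Gamma=0$. Define
\[\deg W=\sum_\Gamma h(\Gamma)v_\Gamma^{\tau_\Gamma}(W).\]
We have $v^\tau_\Gamma\geq(1-\tau)v^0_\Gamma+\tau v^1_\Gamma$, and for $\Gamma\subseteq D$ we can take $\tau_\Gamma h(\Gamma)$ arbitrarily close to $m(\Gamma)$. So it suffices to prove $\deg W\leq0$. Suppose that $\deg W>0$.

\textbf{Step 1: a subspace of $\Omega_F$ of positive degree.}
We use the orbifold cotangent bundle of \cite[Section~5]{CP}. Kawamata's covering lemma gives a finite Galois cover $\pi\colon X^\sharp\to X_{\Qbar}$ such that $X^\sharp$ is smooth and each $\tau_\Gamma\pi^*\Gamma$ is an integral divisor. In local coordinates $t_1,\ldots,t_n$ adapted to $D$, let $\tau_i$ be the weight of the divisor $t_i=0$. Let $\cE\supseteq\pi^*\Omega_X$ be the vector bundle on $X^\sharp_\C$ with local basis $t_i^{-\tau_i}\pi^*dt_i$, where $t_i^{\tau_i}$ stands for a local equation of $\tau_i\pi^*\{t_i=0\}$.

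We compute slopes on $X^\sharp_\C$ with the movable class $G\mapsto h(\pi_*G)/\deg\pi$. The saturated subsheaf of rank one of $\cE^{\otimes M}$ determined by $W$ then has degree $\deg W$. Hence $\mu_{\max}(\cE)>0$ by Theorem~\ref{thm:slopes}(1).

Let $\cE_+$ be the largest term of the Harder--Narasimhan filtration of $\cE$ with $\mu_{\min}(\cE_+)\geq0$. Then $\deg\cE_+>0$. By uniqueness, $\cE_+$ is invariant under the Galois group of $\pi$ and under $\Aut(\C/\Qbar)$. Its generic fibre therefore comes from a subspace $U\subseteq\Omega_F$ defined over $\Qbar(X)$. Put $k=\dim U\geq1$.

\textbf{Step 2: $U$ is spanned by exact forms.}
We may assume $k<n$. Let $\cF\subseteq T_X$ be the annihilator of $U$, and put
\[\cF^\sharp=(\cE/\cE_+)^\vee=\cE^\vee\cap\pi^*\cF.\]
Then $\mu_{\min}(\cF^\sharp)>0\geq\mu_{\max}(\cE_+^\vee)$.

At the generic point of any $\Gamma$, the sheaf $\cF$ has a basis whose brackets are tangent to $\Gamma$. This is clear if all sections of $\cF$ are tangent to $\Gamma$. Otherwise, take a basis $\theta_1,\theta_2,\ldots$ with $\theta_1(t)=1$ and $\theta_i(t)=0$ for $i>1$; all its brackets annihilate $t$. Vector fields tangent to $\Gamma$ pull back to sections of $\cE^\vee$, because $\tau_\Gamma\leq1$. The bracket modulo $\cF$ is linear over functions, so it induces a map $\cF^\sharp\otimes\cF^\sharp\to\cE_+^\vee$ in codimension one. This map extends to the reflexive tensor product, and it is zero by Theorem~\ref{thm:slopes}(1). Thus $\cF$ is closed under the bracket.

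If $\mathcal G$ is a non-zero torsion-free quotient of $\cF$, then the image of $\cF^\sharp$ in $\pi^*\mathcal G$ has full rank and positive degree. Hence $\mu_{\min}(\cF)>0$ with respect to $h$. By Theorem~\ref{thm:slopes}(2), $U$ has a basis $dg_1,\ldots,dg_k$ with $g_i\in F$.

\textbf{Step 3: application of Vojta's inequality.}
Since $U$ is defined over $\Qbar(X)$, we may specialize the constants in the $g_i$ and assume $g_i\in\Qbar(X)$. Apply Theorem~\ref{thm:toroidal}, taking for $F_0$ the algebraic closure of $\Qbar(g_1,\ldots,g_k)$ in $\Qbar(X)$. Put $\omega=dg_1\wedge\cdots\wedge dg_k$, and let $K_Z$ be its divisor as a form on $Z$. As an alternating tensor on $X$, it satisfies $\deg\omega=\deg\cE_+>0$.

Each term of $\omega$ contains $dt$ at most once, and the orders of the coefficients are integers. So $v^\tau_\Gamma(\omega)-v^0_\Gamma(\omega)$ is either $0$ for all $\tau$, or $\tau$ for all $\tau$. Let $D_0$ be the sum of the components of $D$ for which the second case occurs, and put $G_0=\sum_\Gamma v^0_\Gamma(\omega)\Gamma$. Then
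\begin{equation}\label{eq:positive}
0<\deg\omega=h(G_0)+\sum_{\Gamma\subseteq D_0}\tau_\Gamma h(\Gamma)\leq h(G_0)+m(D_0).
\end{equation}

We claim that the divisor $R=\varphi^*(K_Z+B)-\sigma^*G_0$ satisfies
\begin{equation}\label{eq:R}
R\geq\sigma^*D_0\qquad\text{and}\qquad R\geq(\varphi^*B)_{\red}.
\end{equation}
Let $g$ and $g'$ be local equations of $G_0$ and $D_0$. Let $\eta$ be a local generator of the line subbundle $\varphi^*\Omega_Z^k(\log B)$ of $\Omega^k_{X'}(\log D')$. Then $\sigma^*(\omega/g)=\rho\eta$, where $\rho$ is a local equation of $R$. The form $\omega/(gg')$ is a section of $\Omega^k_X(\log D)$, so its pull-back is a section of $\Omega^k_{X'}(\log D')$. Hence $\rho/\sigma^*g'$ is regular, which is the first inequality.

Now take a general point of a component of $\varphi^{-1}(B)$. The fibre of $\varphi^*\Omega_Z(\log B)$ at this point contains a form with non-zero residue along the component. Its top exterior power, which is spanned by $\eta$, therefore does not lie in the $k$-th exterior power of the kernel of the residue. This means that $\eta$ has a pole along the component. Since $\rho\eta$ is a regular form, $\rho$ vanishes there. This proves \eqref{eq:R}.

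We use the first inequality in \eqref{eq:R} at the archimedean places and the second at the finite places. Together with Lemma~\ref{lem:Vojta}, they give
\[m(D_0)+N\bigl((\varphi^*B)_{\red}\bigr)\leq m(R)+N(R)=h(R)\leq N\bigl((\varphi^*B)_{\red}\bigr)-h(G_0).\]
This contradicts \eqref{eq:positive}.
\end{proof}

\begin{remark}\label{rem:curves}
When $n=1$, Proposition~\ref{prop:tensor} says that $h(K_X)+m(D)\leq0$. This follows from the theorems of Roth, Siegel, and Faltings, in genus $0$, $1$, and at least $2$ respectively; see \cite[Section~14.3]{BG}. So Theorem~\ref{thm:Vojta} is not needed for curves.
\end{remark}

\subsection{Wronskians}
Let $\cR$ be a finite set of non-zero elements of $\overline F$ which are algebraic over $\Q(X)$. Assume that $\cR$ is closed under conjugation over $\Q(X)$ and contains a non-constant function. Let $\widetilde F$ be a finite Galois extension of $F$ containing $\cR$. Let $V$ be the $\C$-span of the forms $dg$ with $g\in\cR$, or else the $\C$-span of the forms $dg/g$ with $g\in\cR$. Fix an integer $r\geq\dim V$.

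For each prime divisor $\Gamma$ we choose coordinates at $\Gamma$, and we let $\Bbbk$ be an algebraic closure of $\C(y_2,\ldots,y_n)$. Expansion along $\Gamma$ embeds $F$ in $\Bbbk((t))$. We extend this to an embedding of $\widetilde F$ in the field of Puiseux series over $\Bbbk$. The partial derivatives act term by term, so $t\partial_t,\partial_{y_2},\ldots,\partial_{y_n}$ do not lower the order in $t$. Definition~\ref{def:orders} now applies to tensors over $\widetilde F$.

\begin{definition}
A form $\omega\in V$ is \emph{regular at $\Gamma$} if its coefficients in the basis $dy_1,\ldots,dy_n$ lie in $\Bbbk[[t]]$. We put $\delta_\Gamma(\omega)=0$ if $\omega$ is regular at $\Gamma$, and $\delta_\Gamma(\omega)=\max\{0,r-v^1_\Gamma(\omega)\}$ otherwise.
\end{definition}

\begin{lemma}\label{lem:Wronskian}
There is a non-zero tensor $W\in\Omega_{\widetilde F}^{\otimes M}$ with $M\geq1$, some tensor power of which is defined over $F$, with the following property. For every $\Gamma$ and every basis $(\omega_j)$ of $V$,
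\[v^1_\Gamma(W)\geq\sum_jv^1_\Gamma(\omega_j)\qquad\text{and}\qquad v^0_\Gamma(W)\geq-\sum_j\delta_\Gamma(\omega_j).\]
\end{lemma}
\begin{proof}
Take a basis $\omega_1,\ldots,\omega_{r'}$ of $V$ and coordinates $y_1,\ldots,y_n\in F$. The form $\omega_j$ is closed, so it has a local primitive $\phi_j$. For each multi-index $\nu\neq0$, the derivative $\partial^\nu\phi_j$ lies in $\widetilde F$. For $l\geq0$, put
\[U_l=\Bigl\{(w_j)\in\widetilde F^{r'}:\ \sum_jw_j\partial^\nu\phi_j=0\ \text{whenever}\ 1\leq|\nu|\leq l\Bigr\}.\]
Suppose $U_l=U_{l+1}$. Differentiating the defining equations shows that $U_l$ is stable under each $\partial_{y_i}$. Its reduced echelon basis therefore consists of constant vectors. A constant vector in $U_{l+1}\subseteq U_1$ is a linear relation among the $\omega_j$, so $U_l=0$. It follows that $U_r=0$.

For $l\geq1$, we have an injection
\[U_{l-1}/U_l\longrightarrow\operatorname{Sym}^l\Omega_{\widetilde F},\qquad(w_j)\longmapsto\sum_{|\nu|=l}\Bigl(\sum_jw_j\partial^\nu\phi_j\Bigr)\frac{dy^\nu}{\nu!}.\]
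By the chain rule, the spaces $U_l$ and these maps do not depend on the coordinates. Put $r_l=\dim U_{l-1}/U_l$ and $M=\sum_llr_l$. Let $W$ be the image of the standard generator of $\det\widetilde F^{r'}$ under
\[\det\widetilde F^{r'}\cong\bigotimes_{l=1}^r\det(U_{l-1}/U_l)\hookrightarrow\bigotimes_{l=1}^r{\textstyle\bigwedge^{r_l}}\operatorname{Sym}^l\Omega_{\widetilde F}\hookrightarrow\Omega_{\widetilde F}^{\otimes M}.\]

Consider a square matrix $(\partial^\nu\phi_j)_{\nu,j}$ which has $r_l$ rows with $|\nu|=l$ for each $l$. It becomes block triangular in a basis adapted to the $U_l$. Hence, up to rational factors, the coefficients of $W$ are the determinants of such matrices. The number of factors $dy_1$ in the corresponding term is the sum of $\nu_1$ over the rows. A change of basis of $V$ multiplies $W$ by a non-zero constant. In particular, the Galois group of $\widetilde F/F$, which preserves $V$, acts on $W$ by a character. So a tensor power of $W$ is defined over $F$.

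Now use coordinates at $\Gamma$. The operator $t^{\nu_1}\partial^\nu$ is a polynomial without constant term in $t\partial_t,\partial_{y_2},\ldots,\partial_{y_n}$. Hence $t^{\nu_1}\partial^\nu\phi_j$ has order at least $v^1_\Gamma(\omega_j)$, which gives the first inequality. Since $\nu_1\leq r$, the order of $\partial^\nu\phi_j$ is at least $v^1_\Gamma(\omega_j)-r$. It is at least $0$ when $\omega_j$ is regular. This gives the second inequality.
\end{proof}

The next result is an arithmetic counterpart of the Fuchs relation for linear differential equations. Let $\widetilde X$ be the normalization of $X_\C$ in $\widetilde F$, and choose points $\widetilde x_s\in\widetilde X(\C)$ above the $x_s$.

\begin{proposition}\label{prop:Fuchs}
Let $D$ be an snc divisor on $X$ defined over $\Q$. Let $P_0,P_1$ be effective $\Q$-divisors supported on $D$. Assume that for every prime divisor $\Gamma$ on $X_\C$ there are finite spanning sets $S_0,S_1$ of $V$ with
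\[\sum_{\omega\in S_0}\delta_\Gamma(\omega)\leq\ord_\Gamma P_0,\qquad\sum_{\omega\in S_1}\max\{0,-v^1_\Gamma(\omega)\}\leq\ord_\Gamma P_1.\]
Let $u\in\widetilde F$ be a non-constant function whose zeros and poles lie above $D$, and suppose that $du\in V$ or $du/(1+u)\in V$. Then
\[\lim_s\frac{-\log|u(\widetilde x_s)|}{T_s}\leq N(P_0)+m(P_1).\]
\end{proposition}
\begin{proof}
The function $v^1_\Gamma$ takes finitely many values on $V\setminus\{0\}$. Let $e_\Gamma$ be the maximum of $0$ and these values. It does not depend on the chosen extension of $\ord_\Gamma$, since $V$ is Galois stable. Put $G=\sum_{\Gamma\subseteq D}e_\Gamma\Gamma$. An automorphism of $\C$ extends to an automorphism of $\overline F$ over $\Q(X)$, which permutes $\cR$ and so preserves $V$. Therefore $G$ is defined over $\Q$.

Let $W$ be as in Lemma~\ref{lem:Wronskian}. Choosing a basis from $S_0$, we get $v^0_\Gamma(W)\geq-\ord_\Gamma P_0$. If $e_\Gamma>0$, take a form that attains this value and complete it to a basis with elements of $S_1$. If $e_\Gamma=0$, take a basis from $S_1$. In both cases, $v^1_\Gamma(W)\geq e_\Gamma-\ord_\Gamma P_1$. Proposition~\ref{prop:tensor}, applied to a tensor power of $W$, now gives
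\begin{equation}\label{eq:mG}
m(G)\leq N(P_0)+m(P_1).
\end{equation}

Suppose that $u$ has order $e>0$ in $t$ for some extension of $\ord_\Gamma$. Then $\Gamma\subseteq D$, and $v^1_\Gamma$ takes the value $e$ on both $du$ and $du/(1+u)$. So $e\leq e_\Gamma$. Choose $q\geq1$ such that $qG$ is integral. If $g$ is a local equation of $qG$, then $g/u^q$ has no poles on the corresponding open subset of the normal variety $\widetilde X$, and so it is locally bounded there. By compactness, and because $G$ and $x_s$ are defined over $\Q$, we obtain $-\log|u(\widetilde x_s)|\leq m_G(x_s)+O(1)$. The result follows from \eqref{eq:mG}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:abs} and~\ref{thm:general}}\label{sec:general}
We first prove a more precise statement for separable polynomials.

\begin{proposition}\label{prop:disc}
Keep the notation of Theorem~\ref{thm:general}. Assume that $f=a_dx^d+\cdots+a_0$ is primitive, that $a_0\neq0$, and that the discriminant $\Delta$ of $f$ is non-zero. Put $r=d-1$ in case \textup{(a)} with $\sum c_i=0$, and $r=d$ otherwise. If $\Lambda\neq0$, then $|\Lambda|\gg Q^{-1}H^{-\epsilon}$, where
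\[Q=\begin{cases}|\Delta|^{r-1/2}|a_0a_d|^r&\text{in case \textup{(a)}},\\ |\Delta|^d|a_d|^dH&\text{in case \textup{(b)}}.\end{cases}\]
\end{proposition}
\begin{proof}
Suppose not. Then there are polynomials $f_s$ with ordered roots for which
\begin{equation}\label{eq:bad}
0<|\Lambda_s|<s^{-1}Q_s^{-1}H_s^{-\epsilon}.
\end{equation}
Since $Q_s\geq1$, we have $\Lambda_s\to0$ and $H_s\to\infty$. Let $x_s\in\PP^d(\Q)$ be the coefficient vector of $f_s$, and put $T_s=\log H_s$. Choose a closed subset $Y\subseteq\PP^d_\Q$ which is minimal among those containing $x_s$ for infinitely many $s$, and discard the other $s$. Then $Y$ is geometrically irreducible of positive dimension, and each of its proper closed subsets contains only finitely many $x_s$.

Over the open subset of $Y$ where $a_0a_d\Delta\neq0$, the orderings of the roots form a finite \'etale cover. After passing to a subsequence, our orderings give points $\widetilde x_s$ on a single irreducible component over $\C$. The function field $\widetilde F$ of this component is generated over $\C(Y)$ by the roots $\alpha_0,\ldots,\alpha_{d-1}$ of the generic polynomial of $Y$. Define $u\in\widetilde F$ by $u=\Lambda/\xi$ in case (a) and $u=\Lambda$ in case (b). It is non-constant, because its values at the $\widetilde x_s$ are non-zero and tend to $0$.

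Choose a smooth dense open subset $Y^\circ\subseteq Y$, defined over $\Q$, such that $a_0a_d\Delta$ has no zero on it and $u$ has no zero above it. Resolution of singularities gives a smooth projective $X$ over $\Q$ and a birational morphism $X\to Y$ which is an isomorphism over $Y^\circ$, such that $D=X\setminus Y^\circ$ is an snc divisor. The pull-back $L$ of $\mathcal O(1)$ is big, so $(x_s,T_s)$ is a generic sequence on $X$, and $h(L)=1$. We regard the $a_i$ as sections of $L$ without common zero, and $\Delta$ as a section of $L^{2d-2}$. Since $f_s$ is primitive, each of $\Phi=a_0,a_d,\Delta$ satisfies
\begin{equation}\label{eq:N}
N(\dv\Phi)=\lim_s\frac{\log|\Phi(f_s)|}{T_s}.
\end{equation}

Let $\Gamma$ be a prime divisor on $X_\C$. The Puiseux expansions of the roots along $\Gamma$ fall into conjugacy classes over $\Bbbk((t))$, which we call cycles. A cycle of length $\ell$ consists of a series in $t^{1/\ell}$ and its images under $t^{1/\ell}\mapsto\zeta t^{1/\ell}$ with $\zeta^\ell=1$. We have
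\begin{equation}\label{eq:cycles}
\sum_{\text{cycles}}(\ell-1)\leq\ord_\Gamma\Delta.
\end{equation}
Indeed, a substitution from $\mathrm{SL}_2(\C)$ changes neither side, so we may assume that $a_d$ does not vanish on $\Gamma$. Then all the roots have non-negative order. Within a cycle, each of the $\ell(\ell-1)$ differences has order at least $1/\ell$, and \eqref{eq:cycles} follows.

\textbf{Case (a):} Let $V$ be spanned by the $d\log\alpha_i$ if $r=d$, and by the $d\log(\alpha_i/\alpha_j)$ if $r=d-1$. Then $\dim V\leq r$ and $du/(1+u)\in V$. Every form in $V$ has $v^1_\Gamma\geq0$, so we take $P_1=0$.

For a root $\alpha$ in a cycle of length $\ell$, write
\[d\log\alpha=e\frac{dt}t+\frac{d\gamma_0}{\gamma_0}+d\Bigl(\sum_{i\geq1}\gamma_it^{i/\ell}\Bigr),\qquad e\in\Q,\quad\gamma_i\in\Bbbk.\]
For $1\leq j<\ell$, let $\eta_j$ be the part of the last term with $i\equiv j\pmod\ell$. By Fourier inversion on the cycle, the $\eta_j$ span the same space as the forms $d\log(\alpha'/\alpha)$ with $\alpha'$ in the cycle. In particular, they lie in $V$. Since $v^1_\Gamma(\eta_j)\geq j/\ell$, we have
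\[\sum_{j=1}^{\ell-1}\delta_\Gamma(\eta_j)\leq(\ell-1)\Bigl(r-\frac12\Bigr).\]

The space $V$ is spanned by the $\eta_j$ of all the cycles, together with a space $V_0$ of linear combinations of the averages of $d\log\alpha$ over the cycles. Each element of $V_0$ is the sum of a regular form and a constant multiple of $dt/t$. So $V_0$ has a basis in which at most one element is not regular, and such an element has $\delta_\Gamma=r$. If $a_0a_d$ does not vanish on $\Gamma$, then every root has order $e=0$ and all of $V_0$ is regular. By \eqref{eq:cycles}, the hypothesis of Proposition~\ref{prop:Fuchs} holds with
\[P_0=\Bigl(r-\frac12\Bigr)\dv\Delta+r\dv(a_0a_d).\]

\textbf{Case (b):} Let $V$ be spanned by the $d\alpha_i$, so that $du\in V$. For a cycle of length $\ell$ containing $\alpha$, put $p=\max\{0,-\ord_t\alpha\}$. Then $\ell p$ is an integer, and Gauss's lemma gives $\sum_{\text{cycles}}\ell p=\ord_\Gamma a_d$. Since $v^1_\Gamma(d\alpha)\geq-p$, we can take $P_1=\dv a_d$.

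From each cycle, put into $S_0$ the differentials of $\ell-1$ of its roots and the differential of the sum of its roots. Each of these forms has $\delta_\Gamma\leq d+p$, and the last one is regular if $p=0$. As $\ell p\geq1$ when $p>0$, the cycle contributes at most $(\ell-1)d+(d+1)\ell p$. By \eqref{eq:cycles}, we can take
\[P_0=d\cdot\dv\Delta+(d+1)\dv a_d.\]

In both cases, \eqref{eq:N} and the identity $N(\dv a_d)+m(\dv a_d)=1$ show that $N(P_0)+m(P_1)=\lim_s(\log Q_s)/T_s$. Proposition~\ref{prop:Fuchs} then contradicts \eqref{eq:bad}.
\end{proof}

\begin{remark}
Suppose that the coefficient vectors are restricted to a fixed algebraic curve in $\PP^d$. Then $X$ is a curve, so by Remark~\ref{rem:curves} the proposition holds independently of Theorem~\ref{thm:Vojta}, with a constant depending on the curve. This covers all one-parameter algebraic families, such as those constructed in \cite{BDFPS}.
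\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Replace $f$ by the primitive integer polynomial whose roots are the distinct non-zero roots of $f$. It divides $f$, so its height is $O(H)$ by Gelfond's inequality. The number $\Lambda$ becomes one of finitely many expressions of the same type in its roots, and in case (a) the sum of the exponents is unchanged. If no root remains, then $\Lambda=-\xi$. Since the exponents in the theorem increase with $d$, we may now assume that Proposition~\ref{prop:disc} applies.

We have $|\Delta|\ll H^{2d-2}$. In case (a), this gives $Q\ll H^{2dr-d+1}$. The exponent is $2d^2-d+1$ for $r=d$ and $(d-1)(2d-1)$ for $r=d-1$. In case (b), it gives $Q\ll H^{d(2d-2)+d+1}=H^{2d^2-d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
We may assume that $\beta\neq0$ and, after dividing by a power of $x$, that $0$ is not a root. The number $\beta\overline\beta/(\alpha\overline\alpha)$ is a monomial in the roots. Its exponents lie in $[-2,2]$ and have sum zero. Applying Theorem~\ref{thm:general}(a) with $\xi=1$ to the finitely many such monomials, we get
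\[2\bigl(1-|\beta/\alpha|\bigr)\geq1-|\beta/\alpha|^2\gg H^{-(d-1)(2d-1)-\epsilon}.\]
The last assertion follows from Cauchy's bound $|\alpha|\geq1/(H+1)$, since $(d-1)(2d-1)+1<2d^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polytope}]
First let the $c_i$ be rational with common denominator $q$. Complex conjugation permutes the $\alpha_i$, so $\Pi^{2q}$ is one of finitely many monomials in them. We may assume $\Pi\leq2$, and then $|\Pi-1|\gg|\Pi^{2q}-1|$. Theorem~\ref{thm:general}(a) gives the result, since $2d^2-d+1<2d^2$.

Now let $(c_1,\ldots,c_k)\in E_{k,d}$. By \cite[Theorem~1.4]{AGKN}, it is a convex combination, with positive weights, of rational points of $E_{k,d}$. Then $\log\Pi$ is the same combination of the logarithms of the products attached to these points. Each of these logarithms is non-negative, and by the rational case it is either $0$ or $\gg H^{-2d^2}$.
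\end{proof}

\section{Proof of Theorem~\ref{thm:radicals}}\label{sec:radicals}
\begin{proof}[Proof of Theorem~\ref{thm:radicals}]
Suppose not. Then there are points $x_s=(a_{1,s},\ldots,a_{k,s})$ of $(\PP^1)^k$ with positive integer coordinates such that
\[0<|\Lambda_s|<s^{-1}e^{-(k+\epsilon)T_s},\qquad T_s=\log(a_{1,s}\cdots a_{k,s}).\]
In particular, $T_s\to\infty$. We construct $Y$, $X$, $D$, $\widetilde F$, and $\widetilde x_s$ as in the proof of Proposition~\ref{prop:disc}. This time we use the \'etale cover given by the $q$-th roots of the coordinates $a_i$, over the locus where none of them is $0$ or $\infty$. We obtain a generic sequence on $X$ and a non-constant function $u=\Lambda$ whose zeros and poles lie above $D$.

Let $\cR$ consist of all the $q$-th roots of all the $a_i$, and let $V$ be spanned by their differentials. It is already spanned by the $k$ forms $\omega_i=d(a_i^{1/q})$, so we take $r=k$. We have $du\in V$.

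Let $Z_i$ and $I_i$ be the divisors of zeros and poles of $a_i$ on $X$. They are supported on $D$. If $\ord_\Gamma a_i=0$, then $\omega_i$ is regular at $\Gamma$. Otherwise, $v^1_\Gamma(\omega_i)=(\ord_\Gamma a_i)/q$. So Proposition~\ref{prop:Fuchs} applies with $S_0=S_1=\{\omega_1,\ldots,\omega_k\}$ and
\[P_0=\sum_{i=1}^k\Bigl(\Bigl(k-\frac1q\Bigr)Z_i+(k+1)I_i\Bigr),\qquad P_1=\frac1q\sum_{i=1}^kI_i.\]
Each $a_i$ is a morphism from $X$ to $\PP^1$ whose values at the $x_s$ are positive integers. Hence $N(I_i)=0$ and $N(Z_i)=m(I_i)=\lim_s(\log a_{i,s})/T_s$. The sum of these limits over $i$ is $1$. Therefore
\[k+\epsilon\leq\lim_s\frac{-\log|\Lambda_s|}{T_s}\leq N(P_0)+m(P_1)=\Bigl(k-\frac1q\Bigr)+\frac1q=k,\]
which is a contradiction.
\end{proof}

\end{document}
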